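\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Proba}{\mathbf{P}}
\newcommand{\Qu}{\mathrm{Q}}
\newcommand{\COV}{\mathrm{COV}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}

\title{Noise sensitivity of percolation via screening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We present a short proof of the theorem of Garban, Pete and Schramm that identifies the amount of noise needed to decorrelate the crossing events of critical planar percolation. The two earlier proofs both rest on arm separation for a pair of coupled configurations. We replace it by the following observation: at the relevant scale, a box can usually be cut off from the rest of the plane, in either color, by a bounded number of resampled sites. The theorem then follows, with a polynomial rate, from the Efron--Stein inequality and a linear recursion over scales.
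\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Sharp noise sensitivity}\label{ssec:noise}

Let $\mathcal H$ be a regular tiling of the plane by closed hexagons of diameter $1$, one of which is centered at the origin. A \emph{configuration} is an element $\omega\in\{0,1\}^{\mathcal H}$, where $1$ stands for black and $0$ for white. Under $\Proba_p$, the hexagons are independently black with probability $p$. We write $\Proba=\Proba_{1/2}$ for the critical measure.

Fix a noise level $t\in[0,1]$. Sample $X$ according to $\Proba$, and define $Y$ by giving each hexagon, independently with probability $t$, a fresh uniform color. For a real function $f$ of finitely many hexagons, set
\[
\Qu_t(f)=\E[f(X)f(Y)],\qquad \COV_t(f)=\Cov(f(X),f(Y)).
\]
The function of interest is $g_n$, which equals $1$ if some black path in $[0,n]^2$ joins the two vertical sides of this square, and $0$ otherwise.

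Write $\Lambda_r(x)=x+[-r,r]^2$ and $\Lambda_r=\Lambda_r(0)$. For real numbers $R\ge r\ge4$, let $A_{r,R}$ be the event that four paths of alternating colors cross the annulus between $\partial\Lambda_r$ and $\partial\Lambda_R$. By convention, $A_{r,R}$ is the sure event if $R<\max(r,4)$, and $A_{r,R}=A_{4,R}$ if $r<4$. We set
\[
A_R=A_{4,R},\qquad \alpha_{r,R}=\Proba[A_{r,R}],\qquad \alpha_R=\Proba[A_R],\qquad \eps_R=\frac1{R^2\alpha_R}.
\]

Benjamini, Kalai and Schramm \cite{BKS99} discovered that $\COV_t(g_n)\to0$ for each fixed $t>0$. Schramm and Steif \cite{SS10} showed that $t$ may decay like a small power of $n$. The exact threshold was found by Garban, Pete and Schramm.

\begin{theorem}[Sharp noise sensitivity, \cite{GPS10}]\label{thm:GPS}
For every sequence $(t_n)_{n\ge1}$ in $[0,1]$,
\[
\frac{t_n}{\eps_n}\to+\infty\quad\implies\quad\COV_{t_n}(g_n)\to0,
\]
and
\[
\frac{t_n}{\eps_n}\to0\quad\implies\quad\COV_{t_n}(g_n)\to\frac14.
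\]
\end{theorem}

The second implication is a first moment bound, so the content of the theorem lies in the first one. It is proven in \cite{GPS10} through a detailed study of the Fourier spectrum of $g_n$. Tassion and Vanneuville \cite{TV23} later gave a non-spectral proof, based on differential inequalities for the probability that $X$ and $Y$ both satisfy an arm event. Both proofs need the quasi-multiplicativity of such two-configuration probabilities, which comes from a delicate separation argument in \cite[Section~5]{GPS10}.

The proof below needs neither this property, nor the spectrum, nor differential inequalities for arm events. It gives the following estimate.

\begin{theorem}\label{thm:rate}
There exist $c,C>0$ such that, for all $n\ge1$ and $t\in(0,1]$,
\[
\Var(g_n)-C\,\frac t{\eps_n}\ \le\ \COV_t(g_n)\ \le\ C\Big(\frac{\eps_n}t\Big)^c.
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:rate} implies all of Theorem~\ref{thm:GPS}, but our exponent $c$ is not optimal. The papers \cite{GPS10,TV23} go on to determine the order of $\COV_t(g_n)$ and to treat arm events. We do not reprove these further results.
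\end{remark}

\subsection{Background on static percolation}\label{ssec:background}

We list here all the percolation estimates that we take from the literature. They are classical, and each concerns a single configuration.

First, we use quasi-multiplicativity and the a priori lower bound for the critical four-arm event (see \cite{Kes87,Nol08,Wer07} and \cite[Lemma~6.5]{GS14}). For $R\ge r>0$,
\begin{equation}\label{eq:arms}
\alpha_{r,R}\le C\,\frac{\alpha_R}{\alpha_r}\qquad\text{and}\qquad c\Big(\frac rR\Big)^{2-c}\le\frac{\alpha_R}{\alpha_r}\le1.
\end{equation}
In particular, multiplying $r$ by a constant changes $\alpha_r$ by a bounded factor. The second part of \eqref{eq:arms} can also be written as
\begin{equation}\label{eq:eps}
c\Big(\frac Rr\Big)^c\le\frac{\eps_r}{\eps_R}\le\Big(\frac Rr\Big)^2.
\end{equation}

Second, we use Kesten's bound on the correlation length (\cite{Kes87}, see also \cite[Section~7]{Nol08}). For each $p\in(1/2,1]$ there is a length $L(p)\ge1$ such that
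\begin{equation}\label{eq:kesten}
p-\tfrac12\le C\eps_{L(p)}
\end{equation}
and, for all $x\in\R^2$ and $r\ge1$,
\begin{equation}\label{eq:decay}
\Proba_p\big[\text{a white path joins $\Lambda_{2r}(x)$ to $\partial\Lambda_{3r}(x)$}\big]\le Ce^{-cr/L(p)}.
\end{equation}
Together, these say that the threshold window of a crossing event at scale $r$ has width $O(\eps_r)$. A statement of this kind does not by itself give noise sensitivity: the window of the majority function is also of the order of its inverse total influence, and majority is noise stable. See also Remark~\ref{rem:kesten}.

Third, and only for the second implication of Theorem~\ref{thm:GPS}, we use
\begin{equation}\label{eq:easy}
\sum_{i\in\mathcal H}\Proba[\text{changing the color of $i$ changes $g_n$}]\le\frac C{\eps_n}\qquad\text{and}\qquad\Proba[g_n=1]\to\frac12.
\end{equation}
The inequality can be found in \cite[Proposition~6.8]{GS14}, and the limit is a case of Cardy's formula \cite{Smi01}.

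\subsection{Organization of the paper}

Section~\ref{sec:sketch} outlines the argument and its sources. Section~\ref{sec:influences} contains elementary facts that hold for every increasing Boolean function. The percolation estimate, namely the existence of small screens, is in Section~\ref{sec:screens}. We combine the two in Section~\ref{sec:scales} and prove the theorems in Section~\ref{sec:conclusion}. Section~\ref{sec:Z2} is about the square lattice.

\paragraph{Convention for the constants.}
The letters $c,C$ denote positive absolute constants whose values can change from line to line, and $C_K$ may also depend on $K$. The constants $C_1,C_2,C_3$ keep their values once chosen. In the notations $\Lambda_r(i)$ and $\|i\|$, a hexagon $i$ is identified with its center, and $\|\cdot\|$ is the sup norm.

\section{Discussion and sketch of proof}\label{sec:sketch}

\subsection{Sketch of proof}

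Paint the resampled hexagons grey, and call the resulting three-color picture $\xi$ the \emph{environment}. Given $\xi$, the configurations $X$ and $Y$ are two independent ways of filling in the grey hexagons. Hence $\COV_t(g_n)$ is the variance of the conditional crossing probability. Let $I_S$ be the conditional probability that a set $S$ of hexagons is pivotal. The Efron--Stein inequality, applied to a grid of boxes $B$ of size $r$, gives
\[
\COV_t(g_n)\le U_r(t):=\sum_B\E[I_B^2].
\]
The same sum over single grey hexagons is explicit:
\begin{equation}\label{eq:sketch}
\E\Big[\sum_{i\text{ grey}}I_i^2\Big]=-4t\,\frac d{dt}\COV_t(g_n).
\end{equation}
A comparison of the two sums would therefore force the covariance to decay polynomially in $t$.

To compare them, choose $r$ so that $t=K\eps_r$ for a large constant $K$. By Kesten's bound, making all grey hexagons black is likely to create a black circuit around a given box $B$, and making them white is likely to create a white one. Very few of them are needed for this. Indeed, each hexagon of a minimal sufficient set has four arms, so the expected size of this set is at most of order $tr^2\alpha_r$, which is a constant. Thus a bounded set $T$ of grey hexagons can close a circuit of either color around $B$. We call $T$ a \emph{screen}.

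Whenever $B$ is pivotal, so is $T$. Since $T$ is bounded, this gives $I_B^2\le C\sum_{i\in T}I_i^2$. No arms have to be separated or glued, and boxes near the sides of $[0,n]^2$ need no special treatment. The rare boxes without a small screen are charged to a larger box, whose pivotality is independent of what happens inside it. The outcome is
\[
U_r(t)\le C\big(\COV_{t/2}(g_n)-\COV_t(g_n)\big)+\tfrac12U_{\lambda r}(t)
\]
for a constant $\lambda$, and it remains to iterate this inequality starting from scale $n$.

\subsection{Connections with other works}

\paragraph{The earlier proofs.}
The closest work is \cite{TV23}, extended to the Ising model in \cite{TV25}. We take from it the idea of differentiating in $t$. Formula \eqref{eq:sketch} is the dynamical Margulis--Russo formula used there, and we include its short proof. The passage from boxes of size $r$ to a random set of density $\eps_r$ is already central in \cite{GPS10}, where it is carried out for the spectral sample by a second moment method. Screens are our substitute for that step.

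\paragraph{Quenched crossing probabilities.}
The interpretation of the covariance as a variance over environments goes back to \cite{BKS99}; see also \cite{Ahl14}. Ahlberg, Griffiths, Morris and Tassion \cite{AGMT16} bounded such a variance by a sum of squared quenched influences in Voronoi percolation, and Vanneuville \cite[Proposition~2.1]{Van18} gave a version for boxes. Item~1 of Lemma~\ref{lem:influences} is the same bound in our setting.

\paragraph{Near-critical percolation.}
Lemma~\ref{lem:stability} is a version of the stability lemma of Garban, Pete and Schramm \cite[Lemma~8.4]{GPS18}, and a related estimate appears in \cite{DSV09}. We prove it by their induction, arranged so that only one scale parameter is needed. The fact that a path using as few modified sites as possible has four arms at each of them is also used in \cite{DMT21}.

\section{Quenched influences}\label{sec:influences}

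Fix $t\in[0,1]$. In the \emph{environment} $\xi$, the hexagons are independently grey, black or white, with respective probabilities $t$, $(1-t)/2$ and $(1-t)/2$. A configuration is \emph{compatible} if it agrees with $\xi$ on all hexagons that are not grey. Given $\xi$, let $X$ and $Y$ be two compatible configurations obtained by coloring the grey hexagons with independent fair coins. The pair $(X,Y)$ has the law described in Section~\ref{ssec:noise}. So, for every real function $f$ of finitely many hexagons,
\begin{equation}\label{eq:square}
\Qu_t(f)=\E\big[\E[f(X)\mid\xi]^2\big]\ge0,\qquad\COV_t(f)=\Var\big(\E[f(X)\mid\xi]\big).
\end{equation}

For $S\subset\mathcal H$, let $\omega^{S\to1}$ and $\omega^{S\to0}$ be obtained from $\omega$ by making all of $S$ black and white respectively. Define
\[
\nabla_Sf(\omega)=f(\omega^{S\to1})-f(\omega^{S\to0}).
\]
We write $i$ for $\{i\}$ in such notations.

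\begin{lemma}\label{lem:derivative}
For every real function $f$ of finitely many hexagons,
\[
-\frac d{dt}\Qu_t(f)=\frac14\sum_i\Qu_t(\nabla_if).
\]
In particular, $\Qu_t(f)$ and $\COV_t(f)$ are non-increasing in $t$.
\end{lemma}

\begin{proof}
The pairs $(X_i,Y_i)$ are independent. Their law gives mass $1/2-t/4$ to each of $(0,0)$ and $(1,1)$, and mass $t/4$ to each of $(0,1)$ and $(1,0)$. By the product rule,
\[
-\frac d{dt}\Qu_t(f)=\frac14\sum_i\sum_{a,b\in\{0,1\}}(-1)^{a+b}\,\E\big[f(X^{i\to a})f(Y^{i\to b})\big]=\frac14\sum_i\Qu_t(\nabla_if).
\]
Each term is non-negative by \eqref{eq:square}.
\end{proof}

Now let $g$ be an increasing $\{0,1\}$-valued function of finitely many hexagons. Then $\nabla_Sg$ takes values in $\{0,1\}$, and we call $S$ \emph{pivotal} when it equals $1$. The \emph{quenched influence} of $S$ is the random variable
\[
I_S=\E[\nabla_Sg(X)\mid\xi].
\]
It is non-decreasing in $S$, and it depends only on the environment outside $S$. Moreover, by \eqref{eq:square} and Lemma~\ref{lem:derivative},
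\begin{equation}\label{eq:monotone}
\E[I_S^2]=\Qu_t(\nabla_Sg)\quad\text{is non-increasing in }t.
\end{equation}

\begin{lemma}\label{lem:influences}
The following inequalities hold.
\begin{itemize}
\item[1)] If $g$ depends only on the hexagons of $S_1\cup\dots\cup S_m$, then
\[
\COV_t(g)\le\sum_{j=1}^m\E[I_{S_j}^2].
\]
\item[2)] We have
\[
\E\Big[\sum_{i\text{ grey}}I_i^2\Big]\le8\big(\COV_{t/2}(g)-\COV_t(g)\big).
\]
\item[3)] In every environment, and for every finite set $T$ of grey hexagons,
\[
I_T\le2^{|T|}\sum_{i\in T}I_i.
\]
\end{itemize}
\end{lemma}

\begin{proof}
1) Since $I_S$ is monotone in $S$, we may assume that the $S_j$ are disjoint. Let $h=\E[g(X)\mid\xi]$ and $h_j=\E[g(X^{S_j\to0})\mid\xi]$. The restrictions of $\xi$ to the sets $S_j$ are independent, and $h_j$ does not depend on the $j$th one. The Efron--Stein inequality \cite[Theorem~3.1]{BLM13} thus gives $\Var(h)\le\sum_j\E[(h-h_j)^2]$. We conclude by \eqref{eq:square} and the bounds $0\le h-h_j\le I_{S_j}$.

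2) The variable $I_i$ is independent of $\xi_i$, so the left-hand side equals $t\sum_i\Qu_t(\nabla_ig)$. By \eqref{eq:monotone}, this is at most $2\int_{t/2}^t\sum_i\Qu_s(\nabla_ig)\,ds$, which equals the right-hand side by Lemma~\ref{lem:derivative}.

3) Condition on $\xi$ and on $X$ outside $T$, and suppose that $T$ is pivotal. By turning $T$ from white to black one hexagon at a time, we find a coloring of $T$ in which some $i\in T$ is pivotal. As $T$ is grey, $X$ has this coloring with conditional probability $2^{-|T|}$. Hence $2^{-|T|}I_T\le\Pro[\text{some $i\in T$ is pivotal in $X$}\mid\xi]\le\sum_{i\in T}I_i$.
\end{proof}

\section{Screens of bounded size}\label{sec:screens}

Let $x\in\R^2$ and $r>0$. A set $T$ of grey hexagons contained in $\Lambda_{4r}(x)$ is a \emph{screen} for $\Lambda_r(x)$ if, for every compatible configuration $\omega$,
\begin{itemize}
\item no white path joins $\Lambda_r(x)$ to $\partial\Lambda_{4r}(x)$ in $\omega^{T\to1}$, and
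\item no black path joins $\Lambda_r(x)$ to $\partial\Lambda_{4r}(x)$ in $\omega^{T\to0}$.
\end{itemize}
This property depends only on the environment on the hexagons that meet $\Lambda_{4r}(x)$.

\begin{proposition}[Existence of small screens]\label{prop:screen}
For every $\delta>0$, there exist $K\ge100$ and $M\ge1$ such that the following holds. If $r>0$ and $t=K\eps_r\le1$, then for every $x\in\R^2$,
\[
\Pro[\Lambda_r(x)\text{ has a screen with at most $M$ hexagons}]\ge1-\delta.
\]
\end{proposition}

Since $\eps_r\ge r^{-2}$, the conditions $K\ge100$ and $K\eps_r\le1$ force $r\ge10$. We will use this without further comment.

The proof is a first moment count of four-arm points. Let $A_r(i)$ be the event $A_r$ translated to the hexagon $i$, and let $W_r(i)$ be the event that \emph{some} compatible configuration belongs to $A_r(i)$. The event $W_r(i)$ is determined by $\xi$ and does not involve $\xi_i$. Its probability is denoted by $\beta_r$ (it also depends on $t$).

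\begin{lemma}\label{lem:stability}
For every $K>0$, there exists $C_K$ such that $\beta_R\le C_K\alpha_R$ for all $R>0$ and $t\in[0,1]$ with $t\le K\eps_R$.
\end{lemma}

\begin{proof}
\textbf{Step 1: A recursive inequality.} We claim that for every $r>0$,
\begin{equation}\label{eq:recursion}
\beta_r\le\alpha_{r/4}+t\sum_{i\,:\,3\le\|i\|\le r/2}\beta_{\|i\|/4}^2\;\alpha_{2\|i\|,\,r/4}.
\end{equation}
We may assume that $r\ge16$, as otherwise $\alpha_{r/4}=1$. Suppose that some compatible configuration belongs to $A_r$. Go through its grey hexagons of norm at most $r/2$ by decreasing norm, and give each of them its color in $X$. If $A_r$ holds throughout, then $X\in A_{r/4}$, which accounts for the first term.

Otherwise, let $i$ be the first hexagon whose recoloring destroys $A_r$, let $d=\|i\|$, and let $\omega$ be the configuration just before this recoloring. Then $d\ge3$, because $i$ meets the annulus defining $A_r$. Moreover, the following four events occur.
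\begin{itemize}
\item The hexagon $i$ is grey.
\item $W_{d/4}(0)$, because $\omega$ is compatible and $A_r\subset A_{d/4}$.
\item $W_{d/4}(i)$. This is trivial if $d<16$, and otherwise it is the usual description of a pivotal hexagon. Indeed, $i$ lies on one of the four arms of $\omega$, say a black one. Once $i$ is white, the sector between the two neighboring white arms has no black crossing, so these arms are joined by a white path through $i$. Hence $\omega$ has four alternating arms from $i$ to $\partial\Lambda_4\cup\partial\Lambda_r$, which is at distance more than $d/4$ from $i$.
\item $X\in A_{2d,r/4}$, because $\omega\in A_r$ and $\omega$ agrees with $X$ on all hexagons with norm in $(d,r/2]$.
\end{itemize}
For fixed $i$, these events involve disjoint sets of hexagons (the middle two are sure if $d<16$), so they are independent. A union bound over $i$ gives \eqref{eq:recursion}.

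\medskip
\noindent\textbf{Step 2: Induction on the scale.} Fix $C_1\ge1$ such that $\alpha_{r/4}\le C_1\alpha_r$ for all $r$. Suppose that $\beta_s\le2C_1\alpha_s$ for all $s\le r/8$. By \eqref{eq:arms}, for $3\le d\le r/2$ we have
\[
\beta_{d/4}^2\,\alpha_{2d,r/4}\le C\alpha_d^2\,\frac{\alpha_r}{\alpha_d}\le C\Big(\frac rd\Big)^{2-c}\alpha_r^2.
\]
The sum in \eqref{eq:recursion} is then at most $Cr^2\alpha_r^2$, so that
\[
\beta_r\le\Big(C_1+C_2\frac t{\eps_r}\Big)\alpha_r
\]
for an absolute constant $C_2$. Now let $t\le K\eps_R$. By \eqref{eq:eps}, there exists $\kappa\in(0,1)$, depending only on $K$, such that $C_2t/\eps_r\le C_1$ for all $r\le\kappa R$. The bound $\beta_r\le2C_1\alpha_r$ is trivial for $r<4$, so by induction it holds for all $r\le\kappa R$. Finally, $\beta_R\le\beta_{\kappa R}\le2C_1\alpha_{\kappa R}\le C_K\alpha_R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:screen}]
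Let $\xi^1$ and $\xi^0$ be the configurations obtained by making all grey hexagons black and white respectively. The law of $\xi^1$ is $\Proba_p$ with $p=(1+K\eps_r)/2$. By \eqref{eq:kesten} and \eqref{eq:eps},
\[
K\le C\,\frac{\eps_{L(p)}}{\eps_r}\le C\max\Big(1,\frac r{L(p)}\Big)^2.
\]
Thus $r/L(p)$ is large when $K$ is large. By \eqref{eq:decay}, we can fix $K\ge100$, depending only on $\delta$, such that the event
\[
F=\{\text{no white path joins $\Lambda_{2r}(x)$ to $\partial\Lambda_{3r}(x)$ in $\xi^1$}\}
\]
has probability at least $1-\delta/4$.

Let $D$ be the set of grey hexagons that meet the closed annulus between $\partial\Lambda_{2r}(x)$ and $\partial\Lambda_{3r}(x)$. Call $S\subset D$ \emph{blocking} if no white path joins $\Lambda_r(x)$ to $\partial\Lambda_{4r}(x)$ in $(\xi^0)^{S\to1}$. On $F$, the set $D$ is blocking, and we choose by some fixed rule a blocking set $T_1$ that is minimal for inclusion. Outside $F$, we set $T_1=\emptyset$.

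Let $i\in T_1$. The compatible configuration $(\xi^0)^{T_1\to1}$ has a black circuit separating $\Lambda_r(x)$ from $\partial\Lambda_{4r}(x)$. By minimality, making $i$ white creates a white path between these two sets. The circuit and the path must cross at $i$, and they provide four alternating arms from $i$ to distance $r/2$. So $i$ is grey and $W_{r/2}(i)$ occurs. Since $t\le CK\eps_{r/2}$, Lemma~\ref{lem:stability} gives
\[
\E[|T_1|]\le Cr^2\,t\,\beta_{r/2}\le C_K\,t\,r^2\alpha_r=C_K\,K.
\]
By Markov's inequality, we can fix $M$, depending only on $\delta$, such that with probability at least $1-\delta/2$ the set $T_1$ is blocking and $|T_1|\le M/2$.

Exchanging the colors gives a second set $T_0$, with the same probability. When both constructions succeed, $T=T_0\cup T_1$ is a screen, because every compatible $\omega$ satisfies $\omega^{T\to1}\ge(\xi^0)^{T_1\to1}$ and $\omega^{T\to0}\le(\xi^1)^{T_0\to0}$.
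\end{proof}

\begin{remark}\label{rem:kesten}
We have quoted \eqref{eq:kesten}, but the proof of Lemma~\ref{lem:stability} also recovers it from estimates at one fixed parameter. Let $R=L(p)$ and $t=2p-1$, and write $\alpha^q$ for the four-arm probabilities under $\Proba_q$. Uniformly in $q\in[1/2,p]$, they satisfy \eqref{eq:arms} up to scale $R$, and $\frac d{dq}\Proba_q[g_R=1]\ge cR^2\alpha_R^q$ (see \cite{Nol08,Wer07}). By the mean value theorem, $tR^2\alpha_R^q\le C$ for some such $q$. Coloring the grey hexagons with a biased coin produces a compatible configuration of law $\Proba_q$. With this configuration in place of $X$, the proof of Lemma~\ref{lem:stability} gives $\beta_R\le C\alpha_R^q$. Since $\alpha_R\le\beta_R$, we obtain $tR^2\alpha_R\le C$, which is \eqref{eq:kesten}.
\end{remark}

\section{An inequality between consecutive scales}\label{sec:scales}

From now on, influences refer to the crossing function $g=g_n$. Let $B_r(x)$ be the set of hexagons contained in $\Lambda_r(x)$, and define
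\[
U_r(t)=\sum_{x\in r\Z^2}\E\big[I_{B_r(x)}^2\big].
\]
Only the boxes that meet $[0,n]^2$ contribute to this sum. By \eqref{eq:eps}, we can fix an integer $\lambda\ge10$ such that
\begin{equation}\label{eq:lambda}
2\eps_{\lambda r}\le\eps_r\le\lambda^2\eps_{\lambda r}\qquad\text{for all }r>0.
\end{equation}
We then fix $K$ and $M$ by applying Proposition~\ref{prop:screen} with $\delta=1/(2\lambda^2)$. All three are absolute constants.

\begin{proposition}\label{prop:scales}
There exists an absolute constant $C_3>0$ such that, if $0<r\le n/10$ and $t=K\eps_r\le1$, then
\[
U_r(t)\le C_3\big(\COV_{t/2}(g_n)-\COV_t(g_n)\big)+\frac12\,U_{\lambda r}(t).
\]
\end{proposition}

\begin{proof}
Call $x\in r\Z^2$ \emph{good} if $\Lambda_r(x)$ has a screen with at most $M$ hexagons, and \emph{bad} otherwise. The two kinds of points give the two terms.

\medskip
\noindent\textbf{Step 1: Good points.} Let $x$ be good, let $T$ be a screen for $\Lambda_r(x)$ with $|T|\le M$, and write $B=B_r(x)$. We claim that for every compatible $\omega$,
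\begin{equation}\label{eq:screening}
\nabla_Bg(\omega)\le\nabla_Tg(\omega).
\end{equation}
Note that a path joining opposite sides of $[0,n]^2$ cannot stay in $\Lambda_{4r}(x)$. If it meets $\Lambda_r(x)$, it therefore joins $\Lambda_r(x)$ to $\partial\Lambda_{4r}(x)$. Now suppose that $\nabla_Tg(\omega)=0$. There are two cases.
\begin{itemize}
\item If $g(\omega^{T\to0})=1$, take a black left-right crossing in $\omega^{T\to0}$. Since $T$ is a screen, this path avoids $\Lambda_r(x)$. It is thus also black in $\omega^{B\to0}$, and $g(\omega^{B\to0})=1$.
\item If $g(\omega^{T\to1})=0$, take a top-bottom crossing of the square that meets no black hexagon of $\omega^{T\to1}$. This white path avoids $\Lambda_r(x)$ too. It thus meets no black hexagon of $\omega^{B\to1}$, and $g(\omega^{B\to1})=0$.
\end{itemize}
In both cases $\nabla_Bg(\omega)=0$, which proves \eqref{eq:screening}.

By \eqref{eq:screening}, Item~3 of Lemma~\ref{lem:influences} and the Cauchy--Schwarz inequality,
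\[
I_B^2\le I_T^2\le M4^M\sum_{i\in T}I_i^2\le M4^M\sum_{\substack{i\in B_{4r}(x)\\ i\text{ grey}}}I_i^2.
\]
Each hexagon belongs to at most $81$ of the sets $B_{4r}(x)$, $x\in r\Z^2$. Summing over $x$ and applying Item~2 of Lemma~\ref{lem:influences}, we get
\[
\E\Big[\sum_{x\text{ good}}I_{B_r(x)}^2\Big]\le C_3\big(\COV_{t/2}(g_n)-\COV_t(g_n)\big),\qquad C_3=8\cdot81\,M4^M.
\]

\medskip
\noindent\textbf{Step 2: Bad points.} To each $x\in r\Z^2$ we associate the point $y\in\lambda r\Z^2$ such that $x-y\in[-\lambda r/2,\lambda r/2)^2$. Since $\lambda\ge10$, every hexagon that meets $\Lambda_{4r}(x)$ belongs to $B_{\lambda r}(y)$. So the event that $x$ is bad depends only on the environment in $B_{\lambda r}(y)$, whereas $I_{B_{\lambda r}(y)}$ depends only on the environment outside this set. By monotonicity, independence and Proposition~\ref{prop:screen},
\[
\E\big[\mathbf 1_{x\text{ bad}}\,I_{B_r(x)}^2\big]\le\E\big[\mathbf 1_{x\text{ bad}}\,I_{B_{\lambda r}(y)}^2\big]\le\frac1{2\lambda^2}\,\E\big[I_{B_{\lambda r}(y)}^2\big].
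\]
Each $y$ is associated to $\lambda^2$ points $x$, so the bad points contribute at most $\frac12U_{\lambda r}(t)$.
\end{proof}

\section{Sharp noise sensitivity for crossing events}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:rate}, lower bound]
By Lemma~\ref{lem:derivative}, \eqref{eq:monotone} and \eqref{eq:easy},
\[
\Var(g_n)-\COV_t(g_n)=\frac14\int_0^t\sum_i\Qu_s(\nabla_ig_n)\,ds\le\frac t4\sum_i\Qu_0(\nabla_ig_n)\le C\,\frac t{\eps_n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}, upper bound]
The covariance is at most $1/4$, so we may assume that $t\ge K\eps_n$. For $k\ge0$, let $r_k=\lambda^{-k}n$ and $s_k=K\eps_{r_k}$. By \eqref{eq:lambda},
\[
2s_{k-1}\le s_k\le\lambda^2s_{k-1}.
\]
Let $m\ge0$ be the largest integer such that $s_m\le t$. For $0\le k\le m$, set
\[
u_k=U_{r_k}(s_k),\qquad v_k=\COV_{s_k}(g_n),\qquad w_k=C_3v_k+\tfrac12u_k.
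\]
At most $16$ boxes contribute to $u_0$, so $w_0\le C$.

Let $1\le k\le m$, and apply Proposition~\ref{prop:scales} at scale $r_k$. Since $s_{k-1}\le s_k/2$, and since both the covariance and $U_{r_{k-1}}$ are non-increasing in the noise (Lemma~\ref{lem:derivative} and \eqref{eq:monotone}), we obtain
\[
u_k\le C_3(v_{k-1}-v_k)+\tfrac12u_{k-1},\qquad\text{that is,}\qquad w_k+\tfrac12u_k\le w_{k-1}.
\]
As $r_k\ge10$, the sets $B_{r_k}(x)$, $x\in r_k\Z^2$, cover $\mathcal H$. Item~1 of Lemma~\ref{lem:influences} then gives $v_k\le u_k$, and hence $\frac12u_k\ge w_k/(2C_3+1)$. Therefore
\[
w_k\le\theta\,w_{k-1},\qquad\text{where }\theta=\frac{2C_3+1}{2C_3+2}<1.
\]
It follows that $\COV_t(g_n)\le v_m\le C\theta^m$. Finally, $t<s_{m+1}\le\lambda^{2(m+1)}K\eps_n$, so $\theta^m\le C(\eps_n/t)^c$ with $c$ defined by $\lambda^{-2c}=\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GPS}]
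The first implication follows from the upper bound of Theorem~\ref{thm:rate}. The second follows from the lower bound, because $\COV_t(g_n)\le\COV_0(g_n)=\Var(g_n)$, and $\Var(g_n)\to1/4$ by \eqref{eq:easy}.
\end{proof}

\section{Bond percolation on \texorpdfstring{$\Z^2$}{Z2}}\label{sec:Z2}

Theorems~\ref{thm:GPS} and~\ref{thm:rate} hold for critical bond percolation on the square lattice, with the same proof. The role of a hexagon is played by the cross formed by an edge and its dual edge. Black paths are open primal paths, white paths are open dual paths, and four-arm events are centered at midpoints of edges. A rotation exchanges horizontal and vertical edges, so $\alpha_r$ and $\beta_r$ do not depend on the chosen edge. The estimates \eqref{eq:arms}--\eqref{eq:decay} and the inequality in \eqref{eq:easy} are known for this model \cite{Kes87,GS14}. The limit in \eqref{eq:easy} was our only use of conformal invariance, and on $\Z^2$ it follows from self-duality and the Russo--Seymour--Welsh theorem.

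\footnotesize
\begin{thebibliography}{AGMT16}

\bibitem[Ahl14]{Ahl14}
D.~Ahlberg. Partially observed Boolean sequences and noise sensitivity. \emph{Combin. Probab. Comput.} 23, 2014. arXiv:1308.2656.

\bibitem[AGMT16]{AGMT16}
D.~Ahlberg, S.~Griffiths, R.~Morris and V.~Tassion. Quenched Voronoi percolation. \emph{Adv. Math.} 286, 2016. arXiv:1501.04075.

\bibitem[BKS99]{BKS99}
I.~Benjamini, G.~Kalai and O.~Schramm. Noise sensitivity of Boolean functions and applications to percolation. \emph{Publ. Math. IH\'ES} 90:5--43, 1999.

\bibitem[BLM13]{BLM13}
S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[DSV09]{DSV09}
M.~Damron, A.~Sapozhnikov and B.~V\'agv\"olgyi. Relations between invasion percolation and critical percolation in two dimensions. \emph{Ann. Probab.} 37, 2009.

\bibitem[DMT21]{DMT21}
H.~Duminil-Copin, I.~Manolescu and V.~Tassion. Near critical scaling relations for planar Bernoulli percolation without differential inequalities. arXiv:2111.14414, 2021.

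\bibitem[GPS10]{GPS10}
C.~Garban, G.~Pete and O.~Schramm. The Fourier spectrum of critical percolation. \emph{Acta Math.} 205:19--104, 2010.

\bibitem[GPS18]{GPS18}
C.~Garban, G.~Pete and O.~Schramm. The scaling limits of near-critical and dynamical percolation. \emph{J. Eur. Math. Soc.} 20, 2018. arXiv:1305.5526.

\bibitem[GS14]{GS14}
C.~Garban and J.~E.~Steif. \emph{Noise Sensitivity of Boolean Functions and Percolation}. Cambridge University Press, 2014.

\bibitem[Kes87]{Kes87}
H.~Kesten. Scaling relations for 2D-percolation. \emph{Comm. Math. Phys.} 109:109--156, 1987.

\bibitem[Nol08]{Nol08}
P.~Nolin. Near-critical percolation in two dimensions. \emph{Electron. J. Probab.} 13:1562--1623, 2008.

\bibitem[SS10]{SS10}
O.~Schramm and J.~E.~Steif. Quantitative noise sensitivity and exceptional times for percolation. \emph{Ann. of Math.} 171, 2010.

\bibitem[Smi01]{Smi01}
S.~Smirnov. Critical percolation in the plane: conformal invariance, Cardy's formula, scaling limits. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 333, 2001.

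\bibitem[TV23]{TV23}
V.~Tassion and H.~Vanneuville. Noise sensitivity of percolation via differential inequalities. \emph{Proc. Lond. Math. Soc.} 126, 2023. arXiv:2011.04572.

\bibitem[TV25]{TV25}
V.~Tassion and H.~Vanneuville. Noise sensitivity of crossings for high temperature Ising model. arXiv:2505.11457, 2025.

\bibitem[Van18]{Van18}
H.~Vanneuville. Quantitative quenched Voronoi percolation and applications. arXiv:1806.08448, 2018.

\bibitem[Wer07]{Wer07}
W.~Werner. Lectures on two-dimensional critical percolation. arXiv:0710.0856, 2007.

\end{thebibliography}

\end{document}
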